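\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
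\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SOD}{SOD}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Decompositions in families of Fano threefolds]{Semi-orthogonal decompositions in families of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of semi-orthogonal decompositions is separated for families of smooth complex Fano threefolds of $93$ of the $105$ deformation types, including all threefolds whose anticanonical model is cut out by quadrics. In particular, a phantom on such a threefold cannot disappear under deformation. We also show that separatedness fails for Fano varieties of every dimension at least four.
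\end{abstract}

\maketitle

\section{Introduction}

A semi-orthogonal decomposition of the derived category follows a smooth projective variety through its small deformations, and it does so in only one way. Belmans, Okawa and Ricolfi \cite{BOR} made this precise. For a smooth projective family $f:\cX\to B$, they showed that semi-orthogonal decompositions of a fixed length, linear over the base, are parametrized by an algebraic space $\SOD_f$ which is \'etale over $B$. Specialization is less well behaved. Two different decompositions of a special fiber can deform to the same one, and then $\SOD_f$ is not separated. This happens when $\PP^1\times\PP^1$ degenerates to the second Hirzebruch surface, because of the spherical twists supported on the $(-2)$-curve \cite{OU,BOR}. A Fano variety has no such autoequivalences \cite{BO}, so one may hope for more in the Fano case.

\begin{question}\label{question}
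Is $\SOD_f$ separated over $B$ if $f$ is a smooth family of Fano threefolds?
\end{question}

This question was raised by Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder \cite[\S3]{EHK}. One cannot answer it by inspecting a list of decompositions, since it is not even known whether a Fano threefold can carry a phantom \cite[Problem~21]{EHK}. We answer it, for arbitrary decompositions, under the following assumption on the anticanonical map.

\begin{defn}
A smooth Fano threefold $X$ has \emph{property $(*)$} if $-K_X$ is very ample and, in the anticanonical embedding $X\subset\PP^N$, every reduced surface in $X$ that lies in a $\PP^3$ has degree at most $2$.
\end{defn}

\begin{ex}\label{families}
Property $(*)$ is clear if $X\subset\PP^N$ is an intersection of quadrics. It also holds for the intersection of a quadric and a cubic in $\PP^5$, where every surface has degree divisible by $6$. Iskovskikh \cite{Is} classified the Fano threefolds that are not intersections of quadrics (see also \cite{IP}). By this classification, $(*)$ holds for every member of $93$ of the $105$ deformation families. The other twelve are, in the Mori--Mukai numbering,
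\begin{center}
1-1,\ 1-2,\ 1-11,\ 2-1,\ 2-2,\ 2-3,\ 2-4,\ 2-5,\ 3-2,\ 8-1,\ 9-1,\ 10-1.
\end{center}
\end{ex}

\begin{thm}\label{main}
Let $B$ be a scheme of finite type over $\CC$ and let $f:\cX\to B$ be a smooth projective family of Fano threefolds with property $(*)$. Then $\SOD_f$ is separated over $B$.
\end{thm}

The proof takes up \S\S\ref{K3}--\ref{separated}. Here is a more concrete form of the statement.

\begin{cor}\label{concrete}
In the situation of Theorem~\ref{main}, suppose that $B$ is connected.
\begin{enumerate}
\item Two $B$-linear semi-orthogonal decompositions that agree on one fiber agree on all fibers.
\item A component that is non-zero on one fiber is non-zero on all fibers.
\item A relative exceptional collection that is full on one fiber is full on all fibers.
\end{enumerate}
\end{cor}

The point of (2) and (3) is that they apply to phantoms, which are invisible to Hochschild homology. It turns out that the Fano condition alone is not responsible for separatedness, and that the dimension matters:

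\begin{thm}\label{fourfold}
For every $n\ge4$ there is a smooth family $f$ of Fano $n$-folds over a smooth curve such that $\SOD_f$ is not separated.
\end{thm}

This is an explicit calculation with two line bundles, given in \S\ref{counterexample}.

\medskip

What is special in dimension three is that anticanonical divisors are K3 surfaces. A decomposition of $D^b(X)$ induces an autoequivalence $T_S$ on every $S\in|-K_X|$ \cite{AA,HLS}. Pirozhkov \cite{Pi} used such autoequivalences of cubic curves, evaluated on skyscraper sheaves, to classify admissible subcategories of $D^b(\PP^2)$, and we borrow this idea from him. On Fano threefolds, restriction to K3 surfaces was used by Polishchuk \cite{Po} and Nordskova \cite{No} to study full exceptional collections of length four.

Suppose that two decompositions of $D^b(X)$ have the same deformation. We first show that their autoequivalences agree on a very general $S$. The reason is that a rigid object on a K3 surface cannot degenerate unless the Picard group jumps (Proposition~\ref{flat}). But one surface does not determine the decomposition. For instance, a cubic section of a smooth four-dimensional quadric carries two exceptional spinor bundles, and they are isomorphic on a general $S$. What we need is agreement on \emph{every} member of a pencil, including those where the Picard group does jump.

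This is achieved in two stages. In \S\ref{general} we use Mukai's inequality to control how the cohomology sheaves of $T_S(\cO_x)$ degenerate, and conclude that the two decompositions give the same projections of a general point $x$. The remaining discrepancy is confined to a fixed proper subset $\Gamma\subset X$. In \S\ref{separated} we show that, in codimension one, the curves of $\Gamma\cap S$ contribute at most one new divisor class. A single class can be kept algebraic while $X$ is deformed, and this removes the discrepancy.

\begin{rmk}
We do not settle Question~\ref{question} for the twelve families listed in Example~\ref{families}. Two of the obstacles are easy to name. A cubic or quartic cone in $X$ produces several new classes at once on the hyperplane sections through its vertex. And when a quartic threefold degenerates to a double quadric, the Picard rank jumps even for the very general anticanonical divisor.
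\end{rmk}

We work over $\CC$. All functors between derived categories, including restriction to a fiber, are derived. We write $\cH^i$ for cohomology sheaves, $\ext^i$ for $\dim\Ext^i$, and $M[s]$ for the kernel of multiplication by $s$ on $M$. Background on Fourier--Mukai functors can be found in \cite{Huy}, and on projective duality in \cite[Ch.~1]{GKZ}.

\section{Rigid objects on K3 surfaces}\label{K3}

In this section $S$ is a projective K3 surface or an arbitrary anticanonical divisor in a Fano threefold. Thus $\omega_S\simeq\cO_S$, $H^1(\cO_S)=0$, $\chi(\cO_S)=2$, and $\Ext^i(E,F)\simeq\Ext^{2-i}(F,E)^*$ for perfect complexes. An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$. The next lemma is due to Mukai \cite{Mu} for sheaves; see \cite{HMS,BB} for complexes.

\begin{lemma}\label{mukai}
If $E_1\to E\to E_2$ is a triangle of perfect complexes and $\Hom(E_1,E_2)=0$, then
$$\ext^1(E_1,E_1)+\ext^1(E_2,E_2)\le\ext^1(E,E).$$
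\end{lemma}

\begin{proof}
In the spectral sequence of the filtered object $E$, the differential entering $\Ext^1(E_1,E_1)\oplus\Ext^1(E_2,E_2)$ starts at $\Hom(E_1,E_2)=0$. The one leaving it ends at the dual space $\Ext^2(E_2,E_1)$.
\end{proof}

\begin{defn}
A perfect complex $E$ is \emph{tame} if its cohomology sheaves are locally free near the singular locus of $S$. Its \emph{pieces} in degree $i$ are the maximal zero-dimensional subsheaf of $\cH^i(E)$ and the quotient by it. The pieces of a tame complex are perfect.
\end{defn}

\begin{cor}\label{pieces}
Let $E$ be tame.
\begin{enumerate}
\item If $E$ is rigid, and is a line bundle outside a finite set of smooth points, then it is a line bundle.
\item If $\ext^1(E,E)=2$, then the zero-dimensional pieces of $E$ have total length at most $1$. If this length is $1$, all other pieces are rigid.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{mukai}, the sum of $\ext^1(G,G)$ over all pieces $G$ is at most $\ext^1(E,E)$. If $G\ne0$ is zero-dimensional, then $\ext^1(G,G)=2\dim\Hom(G,G)\ge2$, with equality only in length $1$. This gives (2). In (1) it shows that $E=I_Z\otimes L$ for a line bundle $L$ and a finite subscheme $Z$. Rigidity gives $0<\chi(E,E)=2-2\,\mathrm{length}(Z)$, so $Z$ is empty.
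\end{proof}

The next lemma rests on the description of a complex on a surface by its cohomology sheaves and extension classes, compare \cite{IU}. Autoequivalences are always assumed to be given by kernels.

\begin{lemma}\label{unique}
Let $\Phi,\Phi'$ be autoequivalences of $\Perf(S)$ and let $x,x'$ be smooth points that do not lie on rational curves. If $\Phi(\cO_x)$ and $\Phi'(\cO_{x'})$ are tame and have isomorphic pieces in every degree, then they are isomorphic.
\end{lemma}

\begin{proof}
Let $G_1,\ldots,G_r$ be the pieces, placed in their degrees and listed in the order of the filtration. Then $\Ext^{\le0}(G_i,G_j)=0$ for $i<j$. We claim that all iterated extensions of $G_1,\ldots,G_r$ occur in one family over an affine space.

Let $\cE$ be such a family for $G_1,\ldots,G_{r-1}$, with base $V$. By Serre duality, $\Ext^{\ge2}(G_r,\cE_v)=0$ for all $v\in V$. Hence the finitely generated $\cO(V)$-module $\Ext^1(G_r\boxtimes\cO_V,\cE)$ surjects onto every $\Ext^1(G_r,\cE_v)$. The universal linear combination of its generators gives the required family.

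Restrict this family to a line through the points that represent our two objects. Being a skyscraper sheaf is an open condition. So near the first point we have $\Phi^{-1}(\cE_v)\simeq\cO_{y(v)}$ for a morphism $y$ to $S$. It is constant, because there is no rational curve through $x$. Thus the general $\cE_v$ is isomorphic to $\Phi(\cO_x)$, and for the same reason to $\Phi'(\cO_{x'})$.
\end{proof}

Let $k\subset\CC$ be a countable algebraically closed field. A complex point of a variety defined over $k$ is \emph{generic over $k$} if it lies in no proper subvariety defined over $k$.

\begin{lemma}\label{moving}
Let $S$ be a K3 surface with at most nodes and let $\Phi$ be an autoequivalence, both defined over $k$. Let $x\in S$ be generic over $k$. If $\Phi(\cO_x)$ is tame and has a piece $\cO_z$, then all its other pieces are locally free (possibly zero) near $z$.
\end{lemma}

\begin{proof}
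The other pieces are rigid by Corollary~\ref{pieces}, and therefore are defined over $k$. If $\sigma\in\Aut(\CC/k)$ fixes $z$, it follows that $\Phi(\cO_x)$ and $\Phi(\cO_{\sigma x})$ have the same pieces. Since $S$ is not uniruled, Lemma~\ref{unique} applies and gives $\sigma x=x$. So $x$ is defined over $k(z)$, and $z$ is generic over $k$ as well. Every coherent sheaf defined over $k$ is locally free at such a point.
\end{proof}

Now let $R=\CC[[u]]$ and let $\cS\to\Spec R$ be a smooth projective family of K3 surfaces with special fiber $S$. Let $\Lambda\subset\Pic S$ be the subgroup of line bundles that extend to $\cS$. It is saturated, since the obstructions lie in the vector space $H^2(\cO_S)$ and extensions are unique.

\begin{prop}\label{flat}
Let $\cE\in D^b(\cS)$ have rigid special fiber $E$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Lambda=\Pic S$;
\item[(b)] $E$ is a line bundle outside a proper closed subset $\Theta\subset S$, and the class of every curve in $\Theta$ lies in $\Lambda$.
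\end{enumerate}
Then the sheaves $\cH^i(\cE)$ are flat over $R$. If moreover the generic fiber of $\cE$ is a line bundle, then so is $E$.
\end{prop}

\begin{proof}
Say that we \emph{cut} an object when we replace it by the two ends $E_1,E_2$ of a triangle as in Lemma~\ref{mukai}. Cutting preserves rigidity. We cut $E$ into its cohomology sheaves, and then cut these along their torsion and Harder--Narasimhan filtrations. We claim that every resulting semistable sheaf $G$ can be cut further into direct sums of simple rigid sheaves.

The argument is a familiar one about torsion classes, compare \cite{As}. We use induction on length in the abelian category of semistable sheaves with the reduced Hilbert polynomial of $G$. Let $M$ have minimal length among the images of non-zero endomorphisms of $G$. Every non-zero endomorphism of $M$ is then invertible. Let $G_1\subset G$ be the largest subobject with $\Hom(G_1,M)=0$, and let $G_2\subset G$ be the largest subobject filtered by quotients of $M$. We have $\Hom(G_i,G/G_i)=0$, $G_1\ne G$ and $G_2\ne0$. So we can cut $G$ unless $G_1=0$ and $G_2=G$.

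In this remaining case $G$ is filtered by subobjects of $M$, and $M$ maps non-trivially to every non-zero quotient of $G$. A non-zero map $M\to G$ induces a non-zero map, hence an isomorphism, onto one of the factors of the filtration. So it is injective, and its cokernel is filtered by the other factors. Continuing, we find that $G$ is an iterated self-extension of $M$. As $\chi(G,G)>0$, the even number $\chi(M,M)=2-\ext^1(M,M)$ is positive. Thus $M$ is rigid and $G$ is a sum of copies of $M$, proving the claim.

Every simple sheaf $M$ obtained in this way has $\det M\in\Lambda$. In case (b) this is because all of them are supported on $\Theta$, except for the rank one torsion-free quotient of $\cH^0(E)$, and $\det E\in\Lambda$. The trace $\Ext^2(M,M)\to H^2(\cO_S)$ is an isomorphism, and it takes the obstruction to deforming $M$ to the obstruction to deforming $\det M$ (see \cite[\S4.5]{HL} and \cite{HT}). By Grothendieck's existence theorem, $M$ extends to an $R$-flat sheaf on $\cS$.

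Next we undo the cuts. If $E_1$ and $E_2$ have been extended to $\cS$, then any class in $\Ext^1(E_2,E_1)$ extends too, because $\Ext^2(E_2,E_1)=\Hom(E_1,E_2)^*=0$. We obtain an extension $\cE'$ of $E$ with flat cohomology sheaves, in which the torsion filtrations of the $\cH^i(E)$ extend with flat factors. Since $E$ is rigid, the identity of $E$ extends to a morphism $\cE'\to\cE$, which is an isomorphism. This proves the first statement. If the generic fiber is a line bundle, it also shows that $E$ is a torsion-free sheaf of rank one. We conclude by Corollary~\ref{pieces}~(1).
\end{proof}

\section{The anticanonical twist}\label{twist}

Since $\SOD_f$ is \'etale over the base, the locus where two decompositions agree is open. Theorem~\ref{main} says that it is closed, after any base change of finite type. This can be tested on smooth curves. By grouping components, it suffices to treat decompositions of length two. So until the end of \S\ref{separated} we work in the following situation.

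\begin{notn}
Let $B$ be a smooth affine curve with a point $0$ cut out by a function $t$. Let $\cX\to B$ be a smooth family of Fano threefolds whose fiber $X$ over $0$ has property $(*)$. We freely replace $B$ by \'etale neighborhoods of $0$. In particular, we assume that $\cX\subset\PP^N\times B$ is anticanonically embedded. Let $\Pi$ be the dual projective space; its points are the divisors $S\in|-K_X|$. We are given two $B$-linear decompositions
$$D^b(\cX)=\langle\cA,\cB\rangle=\langle\cA',\cB'\rangle$$
which agree for $t\ne0$. We have to show that they agree on $X$.
\end{notn}

A quartic threefold does not have property $(*)$, so $N\ge5$. A general point of $X$ lies on no line of $X$, since free rational curves have anticanonical degree at least $2$.

The projection functors $\beta$ to $\cB$ and $\alpha$ to $\cA$ are given by a triangle of kernels
$$P\to\cO_\Delta\to Q$$
on $\cX\times_B\cX$, which is compatible with base change \cite{Ku,BOR}. We regard the first factor as the source. For $x\in X$ we get the decomposition triangle
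\begin{equation}\label{point}
P_x\to\cO_x\to Q_x
\end{equation}
in $D^b(X)$. Primes always refer to the second decomposition. Let $\varphi$ be an isomorphism between the two triangles of kernels over $t\ne0$.

\begin{defn}
Let $\Gamma\subset X$ be the set of points $x$ for which the two decompositions give different triangles \eqref{point}.
\end{defn}

A point $x$ lies outside $\Gamma$ if and only if $\alpha'\beta(\cO_x)=\beta'\alpha(\cO_x)=0$. So $\Gamma$ is the projection of the union of the supports of two kernels on $X\times X$. In particular it is closed, and it is empty if and only if the decompositions agree on $X$.

For a morphism $\Sigma\to B\times\Pi$, let $j:\cS_\Sigma\hookrightarrow\cX_\Sigma$ be the corresponding family of anticanonical divisors. The \emph{twist} is the functor
$$T(E)=\Cone\left[j^*\beta j_*E\to E\right]$$
on $\Perf(\cS_\Sigma)$, with the kernel
$$\cT=\Cone\left[P|_{\cS_\Sigma\times_\Sigma\cS_\Sigma}\to\cO_\Delta\right].$$
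It commutes with base change. We write $T_S$ and $\cT_S$ when $\Sigma$ is the point $(0,S)$. Note that
\begin{equation}\label{Tpoint}
T_S(\cO_x)=\Cone\left[P_x|_S\to\cO_x\right]\qquad(x\in S).
\end{equation}
Away from the diagonal, $\cT$ is the restriction of $Q$. The isomorphism $\varphi$ induces an isomorphism $\cT\to\cT'$ over $t\ne0$, which we denote by the same letter.

The following is a case of the factorization theorem for spherical twists \cite{AA,HLS}.

\begin{lemma}
If $\Sigma$ is $\Spec\CC$ or $\Spec R$, then $T$ is an autoequivalence.
\end{lemma}

\begin{proof}
We use the criterion of Rouquier and Anno, see \cite{Ad}. Suppose $F$ has left and right adjoints $F^L,F^R$, the functor $C=\Cone[\mathrm{id}\to F^RF]$ is an equivalence, and $F^R\simeq CF^L$. Then $\Cone[FF^R\to\mathrm{id}]$ is an equivalence.

Take $F=j^*|_{\cB}$, and let $\mathbb S=\beta(-\otimes\omega)[3]$ be the relative Serre functor of $\cB$. Since $\cO(-\cS_\Sigma)\simeq\omega$, we have $F^R=\beta j_*$, $C=\mathbb S[-2]$ and $F^L=\mathbb S^{-1}\beta j_*[2]$.
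\end{proof}

The same kernel then defines an autoequivalence of the derived category of quasi-coherent sheaves, so we may use \eqref{Tpoint} at singular points as well. Put
$$\Psi=T^{-1}\circ T'.$$
By an \emph{arc} through $S$ we mean a morphism $\Spec R\to B\times\Pi$ that sends the closed point to $(0,S)$ and the generic point to the locus $t\ne0$. On the generic fiber over an arc, $\Psi$ is the identity. The \emph{horizontal} arc is the one given by $t=u$ and the constant map to $\Pi$. Since $H^2(\cO_X)=0$, line bundles restricted from $X$ extend along every arc.

\begin{defn}
A divisor $S\in\Pi$ is \emph{good} if $T_S(\cO_x)\simeq T'_S(\cO_x)$ for every smooth point $x\in S$.
\end{defn}

\begin{lemma}\label{goodcrit}
If $\Psi_S(\cO(n))$ is a line bundle for every $n$, then $S$ is good.
\end{lemma}

\begin{proof}
Let $x$ be a smooth point. We have $R\Hom(\cO(n),\Psi_S^{-1}\cO_x)=\CC$ for all $n$, so $\Psi_S^{-1}\cO_x$ is a skyscraper sheaf. Extend $x$ to a section $\tilde x$ over the horizontal arc. Then $\Psi^{-1}\cO_{\tilde x}$ is a flat family of skyscraper sheaves, which is supported on $\tilde x$ over the generic point. So its special fiber is $\cO_x$.
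\end{proof}

We will use Moishezon's form of the Noether--Lefschetz theorem \cite{Mo}: if $S$ is a very general very ample divisor in a smooth projective threefold $X$ and $h^{2,0}(S)>h^{2,0}(X)$, then $\Pic X\to\Pic S$ is an isomorphism.

\begin{lemma}\label{verygeneral}
Let $S\in\Pi$ be very general. Then $S$ is good and $\cT_S\simeq\cT'_S$. Over the horizontal arc through $S$, the sheaves $\cH^i(\cT)$ and $\cH^i(\cT')$ have no $t$-torsion.
\end{lemma}

\begin{proof}
Assumption (a) of Proposition~\ref{flat} holds over the horizontal arc. Applying it to $\Psi(\cO(n))$, we see that these objects are line bundles. So $S$ is good, and $\Psi_S(\cO_S)\simeq\cO_S$. Thus $\Psi_S$ is the identity by \cite[Cor.~5.23]{Huy}, and the kernels are isomorphic.

Now apply the proposition to $T(\cO(n))$. For $n\gg0$ its cohomology sheaves are $p_{2*}(\cH^i(\cT)\otimes p_1^*\cO(n))$. They have no $t$-torsion, so neither has $\cH^i(\cT)$. The same argument works for $\cT'$.
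\end{proof}

\begin{lemma}\label{omega}
There are an integer $m$ and an open set $\Omega\subset B\times\Pi$ meeting $\{0\}\times\Pi$ such that $\psi=t^m\varphi$ extends to an isomorphism $\cT\to\cT'$ over $\Omega$.
\end{lemma}

\begin{proof}
Let $S$ be very general. Near $(0,S)$, the pushforward of $R\mathcal{H}om(\cT,\cT')$ to $B\times\Pi$ is a perfect complex. Its fiber at this point is the Hochschild cohomology of $S$, which is $\CC$ in degree $0$ and vanishes in negative degrees and in degree $1$. So locally the complex is the sum of a line bundle and a complex in degrees $\ge2$. A generator $e$ of the line bundle is an isomorphism $\cT\to\cT'$ over a neighborhood of $(0,S)$. We have $\varphi=he$, where $h$ is invertible for $t\ne0$. After shrinking the neighborhood, $h$ is a power of $t$ times a unit.
\end{proof}

The next lemma is our means of getting back from surfaces to $X$.

\begin{lemma}\label{pencil}
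Let $\PP^1\subset\Pi$ be a pencil of divisors, all of which pass through $x$ and are smooth there. If $T_S(\cO_x)\simeq T'_S(\cO_x)$ for every member $S$, then $x\notin\Gamma$.
\end{lemma}

\begin{proof}
Extend $x$ to a section $\tilde x$ of $\cX$, and the pencil to a family of pencils through $\tilde x$. We get a family of divisors over $\Sigma=B\times\PP^1$ with a section $\xi$ in its smooth locus. Let $\cF=T(\cO_\xi)$ and $\cF'=T'(\cO_\xi)$. They are isomorphic on every fiber, so their fiberwise $\Ext$ groups have constant dimensions $1,2,1$ in degrees $0,1,2$. By cohomology and base change, $\cF'\simeq\cF\otimes L$ for the line bundle $L$ on $\Sigma$ formed by the fiberwise $\Hom$ spaces.

For $t\ne0$ the restriction of $L$ to $\PP^1$ is trivialized by $\varphi$. So it has degree $0$ for $t=0$ too, and $\cF|_{t=0}\simeq\cF'|_{t=0}$. Push this isomorphism forward to $X$. The structure sheaf of the total space of the pencil pushes forward to $\cO_X$, so we obtain $Q_x\simeq Q'_x$.

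Identify these objects, and let $a,a':\cO_x\to Q_x$ be the maps in the two triangles. Since $Q_x$ lies in the first component of both decompositions, each of $a,a'$ factors uniquely through the other. Hence they differ by an automorphism of $Q_x$, and the triangles are isomorphic.
\end{proof}

\section{Projections of a general point}\label{general}

The goal of this section is to prove the following:

\begin{prop}\label{proper}
$\Gamma\ne X$.
\end{prop}

We begin by comparing cohomology sheaves.

\begin{lemma}\label{sheaves}
Let $x\in X$ be general and let $\tilde x$ be any section of $\cX$ through $x$. Outside a finite subset of $X$, the cohomology sheaves of $\alpha(\cO_{\tilde x})$ and $\alpha'(\cO_{\tilde x})$ on $\cX$ have no $t$-torsion, and $\psi=t^m\varphi$ extends to an isomorphism between them.
\end{lemma}

\begin{proof}
Let $Z\subset X\times X$ be the smallest closed set outside which all $\cH^i(Q)$, $\cH^i(Q')$ have no $t$-torsion and $\psi$ extends to an isomorphism between them. Explicitly, let $L^i,L'^i$ be the quotients of these sheaves by their $t$-torsion, viewed by means of $\psi$ as subsheaves of $\cH^i(Q)[t^{-1}]$. Then $Z$ is the union of the supports of the $t$-torsion subsheaves and of the sheaves
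\begin{equation}\label{lattices}
(L^i+L'^i)/L^i,\qquad (L^i+L'^i)/L'^i.
\end{equation}

Take a very general $S$, and let $\cS$ be the family over the horizontal arc. Away from the diagonal, $\cS\times_B\cS$ is Tor-independent of any finite collection of coherent sheaves on $\cX\times_B\cX$ chosen in advance. Indeed, the hyperplanes through two distinct points form a projective bundle over the space of such pairs, so this follows from generic flatness over $\Pi$. We apply this to all the sheaves above and to $(L^i+L'^i)/t$.

It follows that, away from the diagonal, $\cH^i(\cT)$ is the restriction of $\cH^i(Q)$ and contains the restriction of its $t$-torsion. The latter vanishes by Lemma~\ref{verygeneral}, and likewise for $Q'$. The restrictions of $L^i$ and $L'^i$ are subsheaves of the $t$-torsion-free restriction of $L^i+L'^i$. They coincide by Lemma~\ref{omega}, so the sheaves \eqref{lattices} restrict to zero. Therefore
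$$Z\cap(S\times S)\subset\Delta.$$

For general $x$, the fiber $Z_x\subset X$ thus meets a general hyperplane through $x$ at most in $x$. Any curve in $Z_x$ would be a line through $x$, and there are no such lines. So $Z_x$ is finite.

By generic flatness of $\cH^i(Q)/t$ over $X$ and the local criterion of flatness, $\cH^i(Q)$ is flat over the first factor $\cX$ at all points of $\{x\}\times(X\setminus Z_x)$. The same holds for $Q'$. Restricting to $\tilde x$ gives the lemma.
\end{proof}

From now on we fix a countable algebraically closed field $k\subset\CC$ over which the family, the kernels, $\Omega$, and the open set of points in Lemma~\ref{sheaves} are defined. Generic points are taken over $k$. A \emph{generic pencil through $x$} is one that is generic over $\overline{k(x)}$ among pencils through $x$. Such a pencil misses every subvariety of dimension at most $N-3$ defined over this field. So each of its members $S$ satisfies
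\begin{equation}\label{trdeg}
\operatorname{trdeg}_{k(x)}k(x,S)\ge N-2.
\end{equation}
All generic points of $\Pi$ are conjugate under $\Aut(\CC/k)$, so they are good by Lemma~\ref{verygeneral}.

Now let $S$ be a generic point of a prime divisor $D\subset\Pi$ defined over $k$. Then $S$ is smooth, unless $D$ is the dual variety of $X$. In that case $S$ has exactly one singular point, which is a node. The main step is:

\begin{lemma}\label{crucial}
Let $S$ be generic in $D$ and let $x\in S$ be generic over $\overline{k(S)}$. Then $T_S(\cO_x)\simeq T'_S(\cO_x)$.
\end{lemma}

Before proving it, we deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{proper}]
Let $x\in X$ be generic and take a generic pencil through $x$. Its members are smooth at $x$. By \eqref{trdeg}, the field $k(x,S)$ has transcendence degree at least $N+1$ for each member $S$. So either $S$ is generic in $\Pi$, or the pair $(S,x)$ is as in Lemma~\ref{crucial}. By Lemma~\ref{pencil}, $x\notin\Gamma$.
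\end{proof}

\begin{proof}[Proof of Lemma~\ref{crucial}]
The hyperplanes in $D$ cover $X$. So $x$ is generic in $X$, and equality holds in \eqref{trdeg}. Any curve in $X$ spans at least a plane together with $x$. Consequently,
\begin{equation}\label{nocurve}
S\text{ contains no curve defined over }\overline{k(x)}.
\end{equation}
Put $E=T_S(\cO_x)$ and $E'=T'_S(\cO_x)$. Suppose $S$ has a node $y$. Since $N\ge5$, any point and any tangent space of $X$ lie in a common hyperplane. So $(x,y)$ is generic in $X\times X$, and the cohomology sheaves of $Q_x$ and $Q'_x$ are locally free near $y$. Thus $E$ and $E'$ are tame. By Lemma~\ref{unique}, it suffices to show that they have the same pieces.

Extend $x$ to a section $\tilde x$. Choose linear forms $f_0,f_1$ over $B$ vanishing on $\tilde x$, where $f_0$ cuts out $S$ on $X$ and $f_1$ is general. Let
$$\cY=\{f_0+sf_1=0\}\subset\cX\times\bA^1,\qquad Y=\cY|_{t=0}.$$
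We work over a small neighborhood of the origin in $B\times\bA^1$, so that all its points with $t=0$, $s\ne0$ map to $\Omega$. Let $\xi\subset\cY$ be the section given by $\tilde x$, and put
$$\cF=T(\cO_\xi),\qquad H^i=\cH^i(\cF|_Y).$$
Define $\cF'$ and $H'^i$ similarly. We have exact sequences
\begin{gather}
0\to\cH^i(\cF)/t\to H^i\to\cH^{i+1}(\cF)[t]\to0,\label{tseq}\\
0\to H^i/s\to\cH^i(E)\to H^{i+1}[s]\to0.\label{sseq}
\end{gather}

Suppose two coherent sheaves $G,G'$ are identified outside a finite set. Choose a coherent sheaf mapping to both, compatibly and isomorphically outside this set. Take the length of the cokernel minus the length of the kernel at a point $z$ for each of the two maps. We denote the difference of these numbers by $[G:G']_z$. It does not depend on the choice and is additive in exact sequences.

\begin{claim}\label{compare}
There is a finite set $Z\subset S$ such that, on $Y\setminus Z$, the sheaves $H^i$ and $H'^i$ have no $s$-torsion and are isomorphic. The isomorphisms can be chosen so that
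\begin{equation}\label{index}
\sum_i(-1)^i[H^i:H'^i]_z=0\qquad\text{for every }z\in Z.
\end{equation}
\end{claim}

Let us assume the claim for the moment. Let $G^i\subset H^i$ be the maximal subsheaf of dimension at most $1$. The quotient $\bar H^i=H^i/G^i$ has no $s$-torsion. Enlarge $Z$ so that $\bar H^i/s$ has no zero-dimensional subsheaf outside $Z$. Let $\iota:Y\setminus Z\to Y$ be the inclusion, and put (with the underived pushforward)
$$M^i=\iota_*\iota^*\bar H^i,\qquad C^i=M^i/\bar H^i.$$
The sheaf $M^i$ is coherent, because the associated subvarieties of $\bar H^i$ have dimension at least $2$. It has depth at least $2$ along $Z$. So $M^i/s$ has no zero-dimensional subsheaf. By the claim, \emph{the sheaves $M^i$ are the same for the two decompositions}. There are exact sequences
\begin{gather*}
0\to G^i/s\to H^i/s\to\bar H^i/s\to0,\\
0\to C^i[s]\to\bar H^i/s\to M^i/s\to C^i/s\to0,
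\end{gather*}
and $H^i[s]=G^i[s]$. The sheaves $G^i/s$ and $C^i[s]$ have finite length. By \eqref{sseq} and Corollary~\ref{pieces}~(2), the sum of all their lengths is at most $1$. If it equals $1$, then $E$ has a piece $\cO_z$, and its other pieces are locally free near $z$ by Lemma~\ref{moving}.

First we show that all $C^i$ vanish. If $C^j\ne0$, then $C^j[s]=\cO_z$ and all $G^i$ vanish near $S$. So the kernel of $M^j/s\to C^j/s$ is a piece of $E$, and is locally free near $z$. On a smooth surface, any extension of a finite length sheaf by a locally free sheaf splits. Hence $C^j/s$ embeds in $M^j/s$, a contradiction. Three cases remain.

\smallskip
{\bf Case 1.} All $G^i$ vanish near $S$. The pieces of $E$ are the sheaves $M^i/s$.

\smallskip
Otherwise exactly one $G^j$ is non-zero near $S$, and $G^j/s=\cO_z$. Its completion at $z$ is a cyclic $\CC[[s]]$-module.

\smallskip
{\bf Case 2.} This module is free, so $G^j$ is supported on a curve meeting $S$ at $z$. The pieces of $E$ are the sheaves $M^i/s$, together with $\cO_z$ in degree $j$.

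\smallskip
{\bf Case 3.} $G^j$ has finite length, so $G^j[s]=\cO_z$. Again $E$ has a piece $\cO_z$ in degree $j$. For $i\ne j-1$ the sheaf $M^i/s$ is a piece, hence is locally free near $z$. The piece in degree $j-1$ is locally free near $z$ and contains $M^{j-1}/s$ with quotient $\cO_z$. So $M^{j-1}/s$ is not locally free at $z$, and this piece is obtained from it by taking the double dual near $z$. In particular, $j$ and all the pieces are determined by $z$ and the sheaves $M^i$.

\smallskip
The same three cases describe $E'$. Whether we are in Case~2, and the values of $j$ and $z$ if we are, can be read off on $Y\setminus Z$. So in this case $E$ and $E'$ have the same pieces. Otherwise consider the function
$$w\mapsto\sum_i(-1)^i[H^i:M^i]_w$$
on $Z$. It is identically zero in Case~1, and is non-zero exactly at $z$ in Case~3. By \eqref{index} it is the same for both decompositions. So $E$ and $E'$ again have the same pieces.
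\end{proof}

\begin{proof}[Proof of Claim~\ref{compare}]
Outside $S$, the complexes $\cF$ and $\cF'$ are identified by $\psi$, both over $t\ne0$ and over $\Omega$. We have to extend the induced isomorphisms of cohomology sheaves across $S$, up to a finite set.

Away from $\xi$, the complex $\cF$ is the pullback of $\alpha(\cO_{\tilde x})$ under $\cY\to\cX$. This map is a local isomorphism at the points of $S$ where $f_1\ne0$. By \eqref{nocurve}, the cohomology sheaves of $Q_x$ and $Q'_x$ are locally free at a general point of $S$. So the same is true at all but finitely many points of the curve $S\cap\{f_1=0\}$.

Combining this with Lemma~\ref{sheaves}, we find a finite set $Z\subset S$, containing $x$, with the following property. Near $S\setminus Z$ the sheaves $\cH^i(\cF)$ and $\cH^i(\cF')$ are pulled back from $\cX$, have no $t$-torsion, and are identified by an extension of $\psi$. Hence all three terms of \eqref{tseq} are compatibly identified with their primed versions on $Y\setminus Z$. By \eqref{nocurve}, $S$ contains no positive-dimensional associated subvariety of $\cH^i(Q_x)$. So, after enlarging $Z$, the sheaves $H^i$ have no $s$-torsion outside $Z$.

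Finally, $\cH^i(\cF)$ and $\cH^i(\cF')$ are identified on all of $\cY\setminus Z$, so they differ by sheaves of finite length. For a sheaf $G$ of finite length, $G/t$ and $G[t]$ have the same length at every point. Therefore
$$\bigl[\cH^i(\cF)/t:\cH^i(\cF')/t\bigr]_z=\bigl[\cH^i(\cF)[t]:\cH^i(\cF')[t]\bigr]_z.$$
Together with \eqref{tseq}, this gives \eqref{index}.
\end{proof}

\section{Separatedness of the moduli space}\label{separated}

We now know that $\Gamma$ is a proper closed subset, defined over $k$. By \eqref{Tpoint}, we have $\Psi_S(\cO_y)\simeq\cO_y$ for every $S\in\Pi$ and every $y\in S\setminus\Gamma$. So $R\Hom(\Psi_S(\cO(n)),\cO_y)=\CC$, and therefore
\begin{equation}\label{offGamma}
\Psi_S(\cO(n))\text{ is rigid, and is a line bundle on }S\setminus\Gamma.
\end{equation}

\begin{lemma}\label{oneclass}
Suppose that $S$ is smooth and that the curves in $\Gamma\cap S$ span a subspace of dimension at most $1$ in $(\Pic S/\Pic X)\otimes\QQ$. Then $S$ is good.
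\end{lemma}

\begin{proof}
We look for an arc along which the classes of all these curves extend. If the subspace is zero, the horizontal arc will do. Otherwise let $\lambda\in\Pic S$ span it. In an analytic neighborhood of $(0,S)\in B\times\Pi$, the locus where $\lambda$ stays of type $(1,1)$ is the zero set of one holomorphic function, the period of $\lambda$. By the Noether--Lefschetz theorem this function does not vanish identically on $\{t=0\}$. So its zero set contains an analytic arc through $(0,S)$ that leaves $\{t=0\}$. The line bundle $\lambda$ extends along the completion of this arc.

By \eqref{offGamma} and Proposition~\ref{flat}~(b), every $\Psi_S(\cO(n))$ is a line bundle. Now apply Lemma~\ref{goodcrit}.
\end{proof}

The next statement is a variant of the Kronecker--Castelnuovo theorem on surfaces with many reducible hyperplane sections. This is where the second half of property $(*)$ is needed.

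\begin{lemma}\label{sections}
Let $S$ be generic in a prime divisor $D\subset\Pi$ defined over $k$. At most one two-dimensional component $F$ of $\Gamma$ has a reducible intersection with $S$. If there is one, then $F\cap S$ has two irreducible components and $S$ is smooth.
\end{lemma}

\begin{proof}
Let $W\subset\PP^N$ be the variety dual to $D$. By biduality, the hyperplane $H$ that cuts out $S$ is a general hyperplane containing the embedded tangent space $T_pW$ at a general point $p\in W$.

Suppose that $F\cap H$ is reducible, and let $\nu:\tilde F\to F$ be a resolution. The divisor $\nu^*H$ is nef and big, hence connected, and so it has a singular point $q$. Let the pair $(H,q)$ vary in a family dominating $D$, and differentiate the equation $H(\nu(q))=0$. Since $q$ is singular, we find that the tangent hyperplane of $D$ at $H$ is the one given by $\nu(q)$. Thus $\nu(q)=p$ and $W\subset F$. In particular $W\ne X$, so $S$ is smooth.

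If $F$ lies in a $\PP^3$, then by $(*)$ it is a quadric. In that case $F\cap H$ is a pair of lines, and $W$ is either $F$ or its vertex. We go through the possible dimensions of $W$.

\smallskip
{\bf Case 1.} $W=\{p\}$. By Bertini's theorem, the projection of $F$ from $p$ is not a surface. So $F$ is a cone with vertex $p$, and it lies in $T_pX\simeq\PP^3$. By $(*)$ it is a quadric, and $X\cap T_pX$ contains no other surface.

\smallskip
{\bf Case 2.} $W$ is a curve. It is not a line, since its dual is a divisor. Suppose first that the projection of $F$ from the line $T_pW$ is not a surface. Then $T_yF$ meets $T_pW$ for general $y\in F$ and $p\in W$. So the projection from $T_yF$ contracts $W$, and $W$ lies in a $\PP^3$ containing $T_yF$. If $W$ spans a $\PP^3$, this puts $F$ inside it. If $W$ spans a plane, then every $T_yF$ meets that plane in at least a line, so the projection from the plane contracts $F$. Either way $F$ lies in a $\PP^3$, and then $W$ is not a curve, as we saw above.

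So the projection is a surface. By Bertini's theorem, $F\cap H$ is the union of $T_pW$ and one other irreducible curve. Hence $F$ is the surface swept out by the tangent lines of $W$, and is determined by $D$.

\smallskip
{\bf Case 3.} $W=F$. Again $F$ is determined by $D$. Its dual variety is a hypersurface, so the only singularity of $\nu^*H$ is one node. A connected curve with one node has at most two components.
\end{proof}

\begin{cor}\label{codimone}
If $\operatorname{trdeg}_kk(S)\ge N-1$, then $S$ is good.
\end{cor}

\begin{proof}
We may assume that $S$ is generic in a divisor. Then it contains no positive-dimensional component of $\Gamma$. For each surface $F\subset\Gamma$, a positive combination of the components of $F\cap S$ is restricted from $X$. So if $S$ is smooth, we are done by Lemmas~\ref{sections} and~\ref{oneclass}.

Otherwise $S$ has a single node $y$, which is a generic point of $X$, so $y\notin\Gamma$. Extend $y$ to a section of $\cX$. Choose an arc through $S$ with $t=u$ whose hyperplanes are tangent to the fibers of $\cX$ along this section. Blowing up the section of nodes gives a smooth family of K3 surfaces over $R$.

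The pullback of $\Psi(\cO(n))$ to this family has rigid special fiber, because a node is a rational singularity. By Lemma~\ref{sections}, every curve in $\Gamma\cap S$ has a multiple restricted from $X$. By Proposition~\ref{flat}~(b), the pullback of $\Psi_S(\cO(n))$ is a line bundle. Hence so is $\Psi_S(\cO(n))$, and we apply Lemma~\ref{goodcrit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have to show that $\Gamma$ is empty. Suppose first that it has a positive-dimensional component which is not a line. Let $x$ be a generic point of this component, and let $S$ be any member of a generic pencil through $x$. Then $S$ is smooth at $x$.

Let $V\subset\Pi$ be the smallest subvariety defined over $k$ that contains $S$. If $\dim V\le N-2$, then \eqref{trdeg} shows that $\dim V=N-2$ and that all hyperplanes in $V$ pass through $x$. Their intersection is a point or a line defined over $k$, contrary to the choice of $x$. So $S$ is good by Corollary~\ref{codimone}. Lemma~\ref{pencil} gives $x\notin\Gamma$, a contradiction.

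Thus $\Gamma$ is a finite union of lines and points. Take any $x\in\Gamma$, and again let $S$ be a member of a generic pencil through $x$. There are two possibilities.

Suppose that $S$ contains a line $\ell\subset\Gamma$. By \eqref{trdeg}, $S$ is generic in the $(N-2)$-dimensional system of hyperplane sections containing $\ell$. So it contains no other line of $\Gamma$. It is smooth away from $\ell$ by Bertini's theorem. It is smooth along $\ell$ too, since the hyperplanes tangent to $X$ at some point of $\ell$ form a family of dimension at most $N-3$. By Lemma~\ref{oneclass}, $S$ is good.

Otherwise $\Gamma\cap S$ is finite, and it consists of smooth points of $S$. Indeed, a hyperplane tangent to $X$ at a point of a line in $X$ contains that line, and tangency at an isolated point of $\Gamma$ is excluded by \eqref{trdeg}. By \eqref{offGamma}, Corollary~\ref{pieces}~(1) and Lemma~\ref{goodcrit}, $S$ is good.

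So every member of the pencil is good and is smooth at $x$. By Lemma~\ref{pencil}, $x\notin\Gamma$. Hence $\Gamma$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{concrete}]
Two sections of a separated \'etale morphism agree on an open and closed set, which gives (1). The component $\cA_i$ vanishes on a fiber if and only if the decompositions $\langle\cA_{<i},\cA_{\ge i}\rangle$ and $\langle\cA_{\le i},\cA_{>i}\rangle$ agree there, which gives (2). For (3), apply (2) to the orthogonal of the collection.
\end{proof}

\section{A family of Fano fourfolds}\label{counterexample}

For four forms $a_{ij}\in H^0(\PP^2\times\PP^1,\cO(1,1))$, where $i,j\in\{0,1\}$, consider the divisor
$$X_a=\Bigl\{\sum a_{ij}y_iz_j=0\Bigr\}\subset\PP^2\times\PP^1\times\PP^1_y\times\PP^1_z.$$
When it is smooth, it is a Fano fourfold with $-K=\cO(2,1,1,1)$. Let
$$M=\cO_{X_a}(1,3,-2,-2).$$

\begin{lemma}\label{jump}\ 
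\begin{enumerate}
\item $M^{-1}$ is acyclic for every $a\ne0$.
\item $M$ is acyclic for general $a$.
\item If the $a_{ij}$ are general among forms vanishing at a point $q\in\PP^2\times\PP^1$, then $X_a$ is smooth and $M$ is not acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Koszul resolution of $\cO_{X_a}$. Part (1) follows because $\cO(-1)$ and $\cO(-2)$ are acyclic on $\PP^2$. By the K\"unneth formula, $R\Gamma(M)$ is, up to a shift, the cone of the map
\begin{equation}\label{twelve}
H^0(\cO(0,2))^{\oplus4}\to H^0(\cO(1,3)),\qquad(g_{ij})\mapsto\sum a_{ij}g_{ij},
\end{equation}
between $12$-dimensional spaces of forms on $\PP^2\times\PP^1$. View $a$ as a map $\cO^{\oplus4}\to\cO(1)^{\oplus3}$ on $\PP^1$. For general $a$ it is surjective with kernel $\cO(-3)$. Twisting by $\cO(2)$, we see that \eqref{twelve} is an isomorphism. This proves (2).

In (3), all forms in the image of \eqref{twelve} vanish at $q$, so this map is not surjective. By Bertini's theorem, $X_a$ is smooth outside $\{q\}\times\PP^1_y\times\PP^1_z$. It is singular at $(q,y,z)$ if and only if $y\otimes z$ lies in the kernel of the map $\CC^2\otimes\CC^2\to T_q^*(\PP^2\times\PP^1)$ given by the differentials of the $a_{ij}$. This is a general linear map to a three-dimensional space, so its kernel is spanned by a tensor of rank $2$.
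\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourfold}]
Join a quadruple as in Lemma~\ref{jump}~(3) to a general one by a line. Over an open subset $B$ of this line we get a smooth family $f:\cX\to B$ of Fano fourfolds, in which $M$ is acyclic on every fiber except the special fiber $X_0$. By Lemma~\ref{jump}~(1), $(\cO,M)$ is a relative exceptional pair. So its mutation
$$M'=\Cone\left[f^*f_*M\to M\right]$$
is a relative exceptional object, and we have two $B$-linear decompositions
$$D^b(\cX)=\langle M^\perp,\ M\otimes f^*D^b(B)\rangle=\langle M'^\perp,\ M'\otimes f^*D^b(B)\rangle.$$
They agree outside $X_0$, where $M'\simeq M$. They differ on $X_0$, where $M'$ is acyclic and $M$ is not. So $\SOD_f$ is not separated. For $n>4$, pull both objects back to $\cX\times\PP^{n-4}$.
\end{proof}

\end{document}
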